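# A short proof of the pump-up theorem for strong colorings over partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kojman, Rinot and Steprāns proved that $\Pr_1(\lambda^+,\lambda^+,\lambda,\chi)_p$ implies $\Pr_1(\lambda^+,\lambda^+,\lambda^+,\chi)_p$ for every infinite cardinal $\lambda$, every $\chi\le\operatorname{cf}(\lambda)$ and every partition $p:[\lambda^+]^2\to\lambda$. This extends a theorem of Eisworth. We give a one-page proof, using one explicit formula for all $\lambda$. The only tools are Fodor's lemma and the pigeonhole principle. The same proof gives the corresponding theorem for $\Pr_0$.

## 1. Introduction

We work in ZFC and identify $[\kappa]^2$ with $\{(\alpha,\beta):\alpha<\beta<\kappa\}$. For a nonzero ordinal $\sigma$, a *$\sigma$-family* on $\kappa$ is a family of $\kappa$ many pairwise disjoint subsets of $\kappa$, each of order type $\sigma$. We write $a(\xi)$ for the $\xi$-th element of $a$. We write $a<b$ if every element of $a$ is below every element of $b$. All arguments below remain valid if $a<b$ is read as $\sup a<\min b$.

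**Definition** ([1], [4]). Let $p:[\kappa]^2\to\mu$ be a partition. A coloring $c:[\kappa]^2\to\theta$ witnesses:

- $\Pr_1(\kappa,\kappa,\theta,\chi)_p$ if for every nonzero $\sigma<\chi$, every $\sigma$-family $\mathcal A$ and every $\tau:\mu\to\theta$, there are $a<b$ in $\mathcal A$ such that
$$c(\alpha,\beta)=\tau(p(\alpha,\beta))\quad\text{for all }(\alpha,\beta)\in a\times b;$$
- $\Pr_0(\kappa,\kappa,\theta,\chi)_p$ if for every nonzero $\sigma<\chi$, every $\sigma$-family $\mathcal A$ and every matrix $(\tau_{\xi,\zeta})_{\xi,\zeta<\sigma}$ of functions from $\mu$ to $\theta$, there are $a<b$ in $\mathcal A$ such that
$$c(a(\xi),b(\zeta))=\tau_{\xi,\zeta}\bigl(p(a(\xi),b(\zeta))\bigr)\quad\text{for all }\xi,\zeta<\sigma.$$

In the *rectangular* versions $\Pr_n(\kappa,\kappa\circledast\kappa,\theta,\chi)_p$, for $n\in\{0,1\}$, two $\sigma$-families $\mathcal A,\mathcal B$ are given, and we require $a\in\mathcal A$ and $b\in\mathcal B$. Each symbol by itself asserts that a witness exists. For constant $p$ these are Shelah's classical principles.

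We reprove the main theorem of [4].

**Theorem A** (Kojman–Rinot–Steprāns). *For every infinite cardinal $\lambda$, every partition $p:[\lambda^+]^2\to\lambda$ and every cardinal $\chi\le\operatorname{cf}(\lambda)$,*
$$\Pr\nolimits_1(\lambda^+,\lambda^+,\lambda,\chi)_p\iff\Pr\nolimits_1(\lambda^+,\lambda^+,\lambda^+,\chi)_p .$$

### Previous proofs

For singular $\lambda$, $\chi=\operatorname{cf}(\lambda)$ and constant $p$, the theorem is due to Eisworth [2]. It answered a question dating from Shelah's work in the 1990s. Eisworth deduces it from a transformation theorem whose proof uses walks on ordinals, club guessing, scales and elementary submodels.

The only previous proof of the full theorem that I know of is the one in [4]. It uses three different colorings:

| Case | Result in [4] | Tools |
|---|---|---|
| $\lambda$ regular | Theorem 3.5 | walks, a non-reflecting stationary set split into $\lambda^+$ stationary pieces, an almost disjoint family |
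| $\operatorname{cf}(\lambda)=\omega<\lambda$ | Theorem 3.4 | the Engelking–Karłowicz theorem |
| $\omega<\operatorname{cf}(\lambda)<\lambda$ | Theorem 3.6 | walks along a special $C$-sequence, and a strengthening of a claim from the proof of [5, Theorem 4.21] |

Together these give a uniform statement [4, Corollary 3.1]. The new coloring depends on neither $p$ nor $\chi$, and the rectangular relation is preserved as well.

### What is new

We prove the uniform statement by one elementary argument for all $\lambda$, using none of the tools listed above.

**Theorem 1.** *Let $\lambda$ be an infinite cardinal. For every $c:[\lambda^+]^2\to\lambda$ there is $c^+:[\lambda^+]^2\to\lambda^+$ such that, for every $p:[\lambda^+]^2\to\lambda$, every $\chi\le\operatorname{cf}(\lambda)$ and each $n\in\{0,1\}$:*

1. *if $c$ witnesses $\Pr_n(\lambda^+,\lambda^+,\lambda,\chi)_p$, then $c^+$ witnesses $\Pr_n(\lambda^+,\lambda^+,\lambda^+,\chi)_p$;*
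2. *if $c$ witnesses $\Pr_n(\lambda^+,\lambda^+\circledast\lambda^+,\lambda,\chi)_p$, then $c^+$ witnesses $\Pr_n(\lambda^+,\lambda^+\circledast\lambda^+,\lambda^+,\chi)_p$.*

The case $n=1$ is [4, Corollary 3.1]. The case $n=0$ is not stated in [4], and it needs no additional idea or cardinal arithmetic assumption.

Theorem 1 gives the forward implication of Theorem A. For the reverse implication, replace every color $\ge\lambda$ by $0$.

The whole proof is in Section 2. Section 3 explains the idea and credits its antecedents.

## 2. Proof of Theorem 1

### The coloring

Fix a bijection $(i,j,k,l)\mapsto\langle i,j,k,l\rangle$ from $\lambda^4$ onto $\lambda$. For each $\beta<\lambda^+$ fix a surjection $e_\beta:\lambda\to\beta+1$. For $i,j<\lambda$ put
$$e_\beta[i]=\{e_\beta(\xi):\xi<i\},\qquad X_{i,j}(\beta)=\{e_\eta(j):\eta\in e_\beta[i]\}.$$
Note that $|X_{i,j}(\beta)|\le|i|$, whatever $j$ is.

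Given $\alpha<\beta<\lambda^+$, write $c(\alpha,\beta)=\langle i,j,k,l\rangle$ and define
$$\boxed{\;c^+(\alpha,\beta)=e_{e_\delta(k)}(l),\quad\text{where }\delta=\min\bigl(X_{i,j}(\beta)\setminus\alpha\bigr).\;}$$
Here $\min\emptyset=0$.

**Lemma 2.** *Let $\mathcal B$ be a $\sigma$-family on $\lambda^+$, where $\sigma<\operatorname{cf}(\lambda)$. There are $i,j<\lambda$, an ordinal $\varepsilon<\lambda^+$, a stationary set $S\subseteq\lambda^+$ and sets $b_\delta\in\mathcal B$ for $\delta\in S$, such that for every $\delta\in S$ we have $\varepsilon<\delta\le\min b_\delta$ and*
$$\min\bigl(X_{i,j}(\beta)\setminus\alpha\bigr)=\delta\quad\text{whenever }\beta\in b_\delta\text{ and }\varepsilon\le\alpha\le\delta.$$

*Proof.* For each $b\in\mathcal B$, since $|b|<\operatorname{cf}(\lambda)$, there is $i<\lambda$ such that $\min b\in e_\beta[i]$ for all $\beta\in b$. Passing to a subfamily of size $\lambda^+$, we may assume that one $i$ works for all $b\in\mathcal B$. As $i,\sigma<\lambda$, there is an infinite regular cardinal $\theta\le\lambda$ greater than both $i$ and $\sigma$.

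For each $\delta<\lambda^+$ of cofinality $\theta$, choose $b_\delta\in\mathcal B$ with $\min b_\delta\ge\delta$. Then choose $j_\delta<\lambda$ with $e_{\min b_\delta}(j_\delta)=\delta$. By the choice of $i$,
$$\delta\in X_{i,j_\delta}(\beta)\quad\text{for all }\beta\in b_\delta .$$
The set $\bigcup_{\beta\in b_\delta}X_{i,j_\delta}(\beta)$ has size at most $|\sigma|\cdot|i|<\theta=\operatorname{cf}(\delta)$. Hence there is $\varepsilon_\delta<\delta$ with
$$X_{i,j_\delta}(\beta)\cap\delta\subseteq\varepsilon_\delta\quad\text{for all }\beta\in b_\delta .$$
The ordinals of cofinality $\theta$ form a stationary subset of $\lambda^+$. By Fodor's lemma, $(\varepsilon_\delta,j_\delta)$ has a constant value $(\varepsilon,j)$ on a stationary set $S$ of them. The last two displays give the conclusion. ∎

### Verification

Let $\mathcal A,\mathcal B$ be $\sigma$-families with $\sigma<\chi$, where $\mathcal A=\mathcal B$ in clause (1). We are also given a function $\tau:\lambda\to\lambda^+$ if $n=1$, or a matrix $(\tau_{\xi,\zeta})_{\xi,\zeta<\sigma}$ of such functions if $n=0$. These functions take at most $\lambda$ values altogether, so we may fix an upper bound $\gamma<\lambda^+$ for their values.

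Apply Lemma 2 to $\mathcal B$. For each $\delta\in S$ choose $a_\delta\in\mathcal A$ with $\min a_\delta\ge\min b_\delta$, taking $a_\delta=b_\delta$ in clause (1). There are $k<\lambda$ and a set $T\subseteq S\setminus\gamma$ of size $\lambda^+$ such that:

- **(a)** $e_\delta(k)=\gamma$ for all $\delta\in T$;
- **(b)** $\sup(a_{\delta'}\cup b_{\delta'})<\delta$ for all $\delta'<\delta$ in $T$.

Indeed, the pigeonhole principle gives (a), and thinning out recursively then gives (b). By (b), $\mathcal A'=\{a_\delta:\delta\in T\}$ and $\mathcal B'=\{b_\delta:\delta\in T\}$ have size $\lambda^+$, so they are $\sigma$-families. In clause (1) they are equal.

For each $\nu\le\gamma$ choose $l_\nu<\lambda$ with $e_\gamma(l_\nu)=\nu$, and put $t(\nu)=\langle i,j,k,l_\nu\rangle$. We claim that whenever $a\in\mathcal A'$, $b\in\mathcal B'$, $a<b$, $(\alpha,\beta)\in a\times b$ and $\nu\le\gamma$,
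$$c(\alpha,\beta)=t(\nu)\ \Longrightarrow\ c^+(\alpha,\beta)=\nu.\tag{$*$}$$

Write $a=a_{\delta'}$ and $b=b_\delta$ with $\delta',\delta\in T$. If $\delta\le\delta'$, then $\min b_\delta\le\min b_{\delta'}\le\min a_{\delta'}$, contrary to $a<b$. So $\delta'<\delta$, and by (b) we have $\varepsilon<\delta'\le\alpha<\delta$. Lemma 2 now gives $\min(X_{i,j}(\beta)\setminus\alpha)=\delta$. Hence, if $c(\alpha,\beta)=t(\nu)$, then by (a)
$$c^+(\alpha,\beta)=e_{e_\delta(k)}(l_\nu)=e_\gamma(l_\nu)=\nu .$$
This proves $(*)$.

If $n=1$, apply the hypothesis on $c$ to $\mathcal A'$, $\mathcal B'$ and $t\circ\tau:\lambda\to\lambda$. This yields $a\in\mathcal A'$ and $b\in\mathcal B'$ with $a<b$ and $c=t\circ\tau\circ p$ on $a\times b$. By $(*)$, $c^+=\tau\circ p$ on $a\times b$, as required.

If $n=0$, apply the hypothesis on $c$ to the matrix $(t\circ\tau_{\xi,\zeta})_{\xi,\zeta<\sigma}$ instead. By $(*)$, the resulting pair $a<b$ satisfies $c^+(a(\xi),b(\zeta))=\tau_{\xi,\zeta}(p(a(\xi),b(\zeta)))$ for all $\xi,\zeta<\sigma$.

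This completes the proof of Theorem 1, and hence of Theorem A. ∎

## 3. The idea and its antecedents

Stretching colors by the surjections $e_\beta$ is classical; see [7, p. 277]. Two further devices come from [4]. One is to let the old color supply all the parameters of the new one. The other is the double evaluation $e_{e_\beta(k)}(l)$, which handles blocks that are singletons [4, Proposition 3.2].

For larger blocks, the difficulty is to make all members $\beta$ of a block compute the same large ordinal $\delta$ from the same parameters. It suffices to attach a small set to each $\beta$ so that these sets share a point $\delta$ whose cofinality exceeds the size of their union. Then $\delta$ is the next point of each set above any $\alpha<\delta$ close enough to $\delta$. Such "bottlenecks" appear in Eisworth–Shelah [3, §3] and in [2, §3]. There the small sets are ladders met along a walk, and $\delta$ is found by club guessing.

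The new ingredient is the two-step definition of $X_{i,j}(\beta)$. Using the sets $e_\beta[i]$ alone would be circular for singular $\lambda$: we must choose $i$ large enough to capture $\delta$, but choose $\delta$ with cofinality above $i$. So we use $i$ only to capture $\min b$, and we fix $i$ before $\delta$ is chosen. The second parameter $j$ then moves the common point from $\min b$ to any ordinal $\delta\le\min b$, without enlarging the sets. We are therefore free to choose the cofinality of $\delta$, and no guessing is needed.

The argument does not settle whether the restriction $\chi\le\operatorname{cf}(\lambda)$ can be dropped [4, Question 5.1]. Nor does it address the separate results of [4] in which $\mathcal A$ has size at most $\lambda$. Neither is part of Theorem A.

## Appendix. From $\Pr_1$ to $\Pr_0$

The other headline result of [4] is independent of Theorem A and already has a short proof. We include it for completeness. The argument condenses Shelah's [6, III, Lemma 4.5], as adapted in [4], and no novelty is claimed for it.

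**Theorem B** ([4]). *Let $\kappa$ be regular and uncountable. Let $\mu,\lambda,\chi,\theta\le\kappa$ be cardinals with $\lambda^{<\chi}<\kappa\le2^\lambda$ and $\lambda^{<\chi}\le\theta^{<\chi}=\theta$. Then for every $p:[\kappa]^2\to\mu$,*
$$\Pr\nolimits_1(\kappa,\kappa,\theta,\chi)_p\iff\Pr\nolimits_0(\kappa,\kappa,\theta,\chi)_p .$$

*Proof.* For the reverse implication, use constant matrices. For the forward one we may assume $\chi\ge2$. Then $\lambda$ and $\theta$ are infinite, and $\chi\le\theta$. Fix distinct sets $Z_\alpha\subseteq\lambda$ for $\alpha<\kappa$.

Let $a\subseteq\kappa$ have order type $\sigma$, where $0<\sigma<\chi$. Choose $y\subseteq\lambda$ with $|y|\le|\sigma\times\sigma|$ such that the traces $Z_{a(\xi)}\cap y$, for $\xi<\sigma$, are distinct. Define $\varphi_a:\kappa\to\sigma$ by $\varphi_a(\alpha)=\xi$ if $Z_\alpha\cap y=Z_{a(\xi)}\cap y$, and $\varphi_a(\alpha)=0$ if there is no such $\xi$. Thus $\varphi_a(a(\xi))=\xi$. Since $\varphi_a$ is determined by $y$ and the sequence of traces, the set $\Phi_\sigma$ of all these functions has size at most $\lambda^{|\sigma|}\le\lambda^{<\chi}$.

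We can therefore list as $(\psi_s,g_s)$, for $s<\theta$, all pairs $(\psi,g)$ such that $\psi\in\Phi_\sigma$ and $g:\sigma\times\sigma\to\theta$ for some nonzero $\sigma<\chi$. Given a witness $c$ to $\Pr_1(\kappa,\kappa,\theta,\chi)_p$, put
$$c_0(\alpha,\beta)=g_s\bigl(\psi_s(\alpha),\psi_s(\beta)\bigr),\quad\text{where }s=c(\alpha,\beta).$$

Let a $\sigma$-family $\mathcal A$ and a matrix $(\tau_{\xi,\zeta})$ be given. Since $\kappa$ is regular and $|\Phi_\sigma|<\kappa$, we may assume that $\varphi_a$ is the same function $\varphi$ for all $a\in\mathcal A$. For $\rho<\mu$, let $\tau(\rho)$ be an index of the pair $\bigl(\varphi,\ (\xi,\zeta)\mapsto\tau_{\xi,\zeta}(\rho)\bigr)$. Choose $a<b$ in $\mathcal A$ with $c=\tau\circ p$ on $a\times b$. Then $c_0(a(\xi),b(\zeta))=\tau_{\xi,\zeta}(p(a(\xi),b(\zeta)))$ for all $\xi,\zeta<\sigma$. ∎
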